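\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Exponential Screening and Conditional Sampling in Almost Linear Time
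for Mixed Moving Maxima Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of conditional sampling for mixed moving maxima processes on
$\R^d$ whose shape functions have bounded support. For data generated by the
model at $n$ sites of bounded density, we show that the conditional law can be
sampled with mean total variation error $\varepsilon$ in time
$n\,(n/\varepsilon)^{o(1)}$, and that the full likelihood can be approximated in
polynomial time. This holds in every dimension and for every strength of
dependence. If the observations are honoured up to a random tolerance of
arbitrarily small fixed mean, the shape functions are otherwise arbitrary.
Under a regularity condition, the observations may be honoured exactly. The
algorithm rests on a structural result: max-stability forces the influence of
an observation on a prediction to decay exponentially with distance, uniformly
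in the configuration of sites. For shape functions with light tails, as in the
Smith process, we obtain a quasi-polynomial algorithm.
\end{abstract}

\section{Introduction} \label{sec-intro}

Prediction for max-stable processes has been approached by metric projection,
from \citet{davis-resnick} to \citet{makogin}, and by sampling from the
conditional law. \citet{wang-stoev} found an efficient exact sampler for
max-linear models. \citet{dombry-eyi} described the conditional law in general.
It is a mixture over partitions of the $n$ observation sites, and
\citet{dombry-ribatet} proposed a Gibbs sampler on these partitions.
\citet{oesting-schlather} made the mixture explicit for mixed moving maxima on
the real line with finitely many smooth shape functions. They pointed out that
the running time of their procedure may be exponential in $n$.

The same sum over partitions obstructs likelihood inference, and an exact
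Markov property is not available to remove it: for max-stable vectors with a
positive continuous density, conditional independence implies independence
\citep{papastathopoulos}. \citet{huser} nevertheless found numerically that
conditioning on a few neighbours works well. To our knowledge, neither a
screening estimate nor a sampler with a polynomial running time has been
available for general mixed moving maxima processes in dimension $d\ge2$.
\medskip

Let $F$ be a nonnegative, jointly measurable random function on $\R^d$ with
$\E\int F(x)\,\rd x=1$, and let $\Pi$ be a Poisson process with intensity
$\rd s\,u^{-2}\rd u\,\Prob_F(\rd f)$. Its points are called \emph{storms}. The
mixed moving maxima (M3) process
\begin{equation} \label{eq:def}
 Z(t)=\max_{(s,u,f)\in\Pi}u f(t-s),\qquad t\in\R^d,
\end{equation}
is stationary and max-stable with standard Fr\'echet margins \citep{schlather}.
We want to sample $\Pi$ given data $Y$ at a set $T$ of $n$ sites. The data are
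either small random intervals containing the values $\log Z(t)$, or, under a
regularity condition, these values themselves. The \emph{error} of a sampler is
the total variation distance between the law of its output and the true
conditional law, averaged over data drawn from the model.

Suppose that $F$ has bounded support and that the sites have bounded density.
We prove the following.
\begin{itemize}
\item Discarding all data at distance more than $r$ from a fixed bounded region
 changes the conditional law of $Z$ on that region by at most $Ce^{-r/C}$ in mean
 total variation (Theorem~\ref{thm:screen}).
\item The whole process can be sampled conditionally with error $\varepsilon$ in
 time $n\,(n/\varepsilon)^{o(1)}$ (Theorem~\ref{thm:main}).
\end{itemize}
No weak dependence is assumed within the range of the storms. Such statements
should not be expected from a finite range of dependence alone, because
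conditioning creates dependence at long range. Indeed, under a standard
assumption on the hardness of decoding, there are local maps on the planar
lattice that are hard to invert on typical outputs \citep{applebaum}.
\medskip

To see where max-stability enters, let $Z'$ be an independent copy of $Z$ and
let $a>0$. Then $\max\{e^{-a}Z,(1-e^{-a})Z'\}$ has the law of $Z$. Someone who
has observed $Z$ on $T$ and simulates $Z'$ thus obtains a new data set with the
correct distribution, and knows a fraction of the storms behind it. So being
told a fraction of the storms is equivalent to having one's data partly
overwritten. The first cannot make prediction harder, and the second cannot make
it easier. We let $a$ grow exponentially with the distance from the place of
prediction. The quantity to be predicted is then almost unchanged, and both
effects must be negligible.

For constant $a$, this transformation is the max-stable Ornstein--Uhlenbeck
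semigroup of \citet{costaceque}. The exponential weights are in the spirit of
\citet{agmon}. We compare the effects of different local perturbations as in
\citet{aizenman}, and revealing random parts of a hidden configuration is a
familiar device in inference \citep{montanari}.
\medskip

Section~\ref{sec-cells} reduces conditional sampling to a finite problem.
Section~\ref{sec-screen} contains the screening theorem, and
Section~\ref{sec-algo} the sampler and the likelihood approximation. Shape
functions with unbounded support are treated in Section~\ref{sec-approx}. The
scope of the results is discussed in Section~\ref{sec-discussion}. The
calculations for Sections~\ref{sec-screen} and~\ref{sec-algo} are carried out in
Sections~\ref{sec-calc1} and~\ref{sec-calc2}.

\section{Partition of $\Pi$ into cells and patterns} \label{sec-cells}

In this section we split $\Pi$ into independent pieces and attach a variable
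with finitely many values to each of them. These variables replace the
scenarios of \citet{oesting-schlather}.
\medskip

Distances in $\R^d$ refer to the maximum norm $\|\cdot\|$. Except in
Section~\ref{sec-approx}, we assume that $F$ vanishes outside $[-R,R]^d$, where
$R\in\N$, and that each cube $j+[0,1)^d$, $j\in\Z^d$, contains at most $n_0$ sites
of $T$. The storms centred in this cube form the \emph{cell} $\Pi_j$. Put
\[
 \rho=R+1,\qquad N=n_0(2\rho+1)^d,
\]
\[
 T_j=\{t\in T:\|t-j\|\le\rho\},\qquad J_t=\{j\in\Z^d:\|t-j\|\le\rho\}.
\]
Cell $j$ can only affect the sites in $T_j$, and $|T_j|\le N$.

We describe a storm by its cell and the vector
$g=(\log(uf(t-s)))_{t\in T}$. Let $\Lambda_j$ be the intensity of these vectors
in cell $j$, and let $\Lambda=\sum_j\Lambda_j$, where the cell labels are
retained. Then
\begin{equation} \label{eq:hom}
 \Lambda(g(t)>b)=e^{-b},\qquad\text{and $g\mapsto g-a$ maps $\Lambda_j$ to
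 $e^{-a}\Lambda_j$ for all $a\in\R$.}
\end{equation}
Write $X_j(t)$ for the maximum of $g(t)$ over cell $j$, and
$X(t)=\max_jX_j(t)=\log Z(t)$.

Fix $\beta\ge2$. We consider two kinds of data $Y=(Y_t)_{t\in T}$.
\begin{itemize}
\item[(I)] \emph{Interval data.} Let $\Theta_t$, $t\in T$, be Poisson processes
 of rate $\beta$ on $\R$, independent of each other and of $\Pi$. We call them
 \emph{grids}. The datum $Y_t=(L_t,U_t)$ is the gap of $\Theta_t$ containing
 $X(t)$. Thus $X(t)-L_t$ and $U_t-X(t)$ are independent exponential variables with
 mean $1/\beta$, independent of $\Pi$. Nothing further is assumed about $F$.
\item[(E)] \emph{Exact data.} Here $Y_t=X(t)$. We assume that, for all $j$ and
 $v\in[0,\infty)^T$,
 \begin{equation} \label{eq:reg}
  \text{the image of $\Lambda_j$ under $g\mapsto g+v$ is at most }
  \exp\Big(\beta\sum_{t\in T_j}v_t\Big)\Lambda_j .
 \end{equation}
\end{itemize}
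Intervals of type (I) can be generated from exact observations with $\beta$ as
large as one likes. Conditioning on them is the same as conditioning on the
event that $X(t)\in(L_t,U_t)$ for all $t$, with the endpoints regarded as fixed.

\begin{remark}
Condition \eqref{eq:reg} holds in the presence of an arbitrarily small nugget
effect. Let $\psi$ be a density with $\psi(x-v)\le e^{\beta_0v}\psi(x)$ for
$v\ge0$ and $\int e^x\psi(x)\,\rd x<\infty$, such as a Laplace or Gumbel density
of small scale. If independent variables with density $\psi$ are added to the
coordinates of each storm and the margins are normalized, then \eqref{eq:reg}
holds for $\beta\ge\beta_0$. Gumbel variables give the nugget of
\citet{reich-shaby}.

The perturbation can also be made continuous. Multiply $F$ by $e^\zeta$ and
normalize, where $\zeta$ is the multilinear interpolation of such variables on a
lattice of mesh $\eta$. Sites more than $2\eta$ apart use disjoint sets of $2^d$
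nodes, so for such sites \eqref{eq:reg} holds for $\beta\ge2^d\beta_0$.
\end{remark}

The \emph{pattern} of cell $j$ is the set $C_j=\{t\in T_j:X_j(t)>L_t\}$ in
case~(I), and $C_j=\{t\in T_j:X_j(t)=X(t)\}$ in case~(E). For $C\subset T_j$ we
define a \emph{weight} $w_j(C)$, regarding the data as fixed. In case (I),
\[
 w_j(C)=\Prob\big(X_j(t)\in(L_t,U_t)\text{ for }t\in C,\
 X_j(t)\le L_t\text{ for }t\in T_j\setminus C\big).
\]
In case (E), $w_j(C)$ is the Lebesgue density, at $y=Y$, of
\[
 \Prob\big(X_j(t)\in\rd y_t\text{ for }t\in C,\ X_j(t)<y_t\text{ for }
 t\in T_j\setminus C\big).
\]
This density exists. Almost all translates of a Lebesgue null set are null for a
given $\sigma$-finite measure, so \eqref{eq:reg} makes $\Lambda_j$ absolutely
continuous in the finite coordinates of $g$.

Call a family of patterns \emph{admissible} if it covers $T$ in case (I), and if
it partitions $T$ in case (E). As the cells are independent, the conditional
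probability of a family $(C_j)$ given $Y$ is
\begin{equation} \label{eq:post}
 \frac1{\LL}\,\one\{(C_j)\text{ admissible}\}\prod_jw_j(C_j).
\end{equation}
The normalizing constant $\LL$ is the likelihood of the data. Given $Y$ and the
patterns, the cells are independent, and the law of $\Pi_j$ depends only on $C_j$
and $(Y_t)_{t\in T_j}$. In particular, conditioning on some cells has the same
effect on the other cells as conditioning on their patterns. All of this applies
to any subset $T'\subset T$, with patterns $C_j\cap T'$.

For $d=1$, the law \eqref{eq:post} can be sampled in linear time by dynamic
programming. On a cubic array of $n$ sites in dimension $d\ge2$, that method takes
time exponential in $n^{1-1/d}$.
\medskip

We count the following as single \emph{operations}: an arithmetic operation or
comparison on real numbers, drawing a uniform random number, evaluating one weight
(for $T$ or a subset of $T$), and drawing one cell given its pattern. The last
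two involve at most $N$ observations. In case (I) they require only
unconditional quantities. By inclusion and exclusion, $w_j(C)$ is a signed sum of
at most $2^N$ values of the distribution function of $X_j$. A cell with a given
pattern can be drawn by rejection from unconditional samples, in $1/w_j(C_j)$
trials on average. By the next lemma, if the number of trials is capped at a large
power of $n/\varepsilon$, the probability of failure is negligible and the mean
number of trials is at most a power of $\log(n/\varepsilon)$.

\begin{lemma} \label{lem:weights}
In case (I), $\Prob(w_j(C_j)\le e^{-y})\le e^{-y}\big((1+2\beta y)^N+3N\big)$ for
all $y>0$.
\end{lemma}
\begin{proof}
Since $\E e^{-L_t}=\beta/(\beta-1)\le2$, the event that $L_t>-y$ and $X(t)<y$ for
all $t\in T_j$ has probability at least $1-3Ne^{-y}$. Let $\Xi$ record, for each
$t\in T_j$, the gap of $\Theta_t$ containing $X_j(t)\vee(-y)$. On this event,
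$w_j(C_j)$ is at least the conditional probability, given the grids, of the
realized value of $\Xi$. On the same event, $\Xi$ ranges over a set determined by
the grids whose mean cardinality is at most $(1+2\beta y)^N$.
\end{proof}

\section{The screening effect} \label{sec-screen}

We first bound the influence of one observation on the pattern of a distant
cell, and then sum these bounds. The results hold in both cases (I) and (E). Put
\begin{equation} \label{eq:K}
 K=1600\,\beta\rho N .
\end{equation}

Let $S$ be a set of cells with $0\notin S$, and write $\Pi_S=(\Pi_j)_{j\in S}$.
Let $\xi=(\one\{C_0=C\})_{C\subset T_0}$. For $T_0\subset T'\subset T$ put
$m_{T'}=\E(\xi\mid Y_{T'},\Pi_S)$. The Euclidean norm is denoted by $|\cdot|$.

\begin{proposition} \label{prop:influence}
For every $t\in T\setminus T_0$,
\[
 \E\,|m_T-m_{T\setminus\{t\}}|^2\le12\sqrt N\,e^{-\|t\|/(2K)} .
\]
\end{proposition}

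The proof is given in Section~\ref{sec-calc1}.

\begin{theorem} \label{thm:screen}
Let $I$ and $S$ be disjoint sets of cells, with $I$ finite. Let $r\ge\rho$, and
let $T'\subset T$ contain all sites of $T$ within distance $r$ of $I$. Then
\[
 \E\,\tv\big(\Prob(\Pi_I\in\cdot\mid Y_T,\Pi_S),\
 \Prob(\Pi_I\in\cdot\mid Y_{T'},\Pi_S)\big)
 \le c_d\,|I|\,2^NK^{d+1}e^{-r/(8K)},
\]
where $c_d$ depends only on $d$.
\end{theorem}
\begin{proof}
First let $I=\{0\}$. Add the sites of $T\setminus T'$ one at a time. The
conditional expectations of $\xi$ form a martingale, and
Proposition~\ref{prop:influence} applies to each intermediate set of sites. Hence
\[
 \E|m_T-m_{T'}|^2\le12\sqrt N\,e^{-r/(4K)}\sum_{t\in T}e^{-\|t\|/(4K)}
 \le c_d'\,K^{d+2}e^{-r/(4K)} .
\]
The vector $\xi$ has at most $2^N$ entries, so the Cauchy--Schwarz inequality
gives the asserted bound for the two conditional laws of $C_0$. Given $C_0$, the
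law of $\Pi_0$ is the same under both conditionings.

For general $I$, reveal its cells one at a time and add them to $S$. For laws $P$
and $P'$ of a finite sequence $(x_i)$, successive maximal couplings give
\begin{equation} \label{eq:chain}
 \tv(P,P')\le\sum_i\E_P\,\tv\big(P(x_i\in\cdot\mid x_{<i}),\
 P'(x_i\in\cdot\mid x_{<i})\big).
\end{equation}
After a translation, the first part bounds the mean of each term.
\end{proof}

The restriction of $Z$ to a bounded region is a function of finitely many cells.
To predict it with error $\varepsilon$, one therefore needs only the data within
distance $\OO(\log(1/\varepsilon))$, however many other observations there are.

\section{Conditional sampling in almost linear time} \label{sec-algo}

This section turns the screening estimate into an algorithm. Constants in the
$\OO$-notation depend only on $d$, $R$, $n_0$ and $\beta$.

\begin{theorem} \label{thm:main}
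In both cases (I) and (E) there is a randomized algorithm with the following
property. Let $n=|T|$, $0<\varepsilon<1/3$ and
$\lambda=\lceil\log(n/\varepsilon)\rceil$. Given $Y$, the algorithm uses at most
\[
 n\exp\big(\OO(\lambda^{d/(d+1)}(\log\lambda)^d)\big)=n\,(n/\varepsilon)^{o(1)}
\]
operations and returns the cells $\Pi_j$ with $T_j\ne\emptyset$. If the other
cells are drawn unconditionally, the law $\widehat P_Y$ of the result satisfies
\[
 \E\,\tv\big(\widehat P_Y,\ \Prob(\Pi\in\cdot\mid Y)\big)\le\varepsilon .
\]
\end{theorem}

Sequential sampling from local conditional laws is a known way of using an
approximate Markov property \citep{brandao,napp}. With Theorem~\ref{thm:screen}
it leaves subproblems with at least of order $\lambda^d$ cells, which are too large
to enumerate. We solve them with a Metropolis--Hastings chain whose proposal cuts
the subproblem into small cubes. The analysis uses the inclusion--exclusion
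formula of the cluster variation method \citep{kikuchi} and the shifting argument
of \citet{hochbaum}.
\medskip

\noindent\emph{Blocks.} We may assume that $\lambda$ exceeds a large constant. Let
$h=\lceil8K(3d+1)\log\lambda\rceil$. \emph{Block} $z\in\Z^d$ consists of the cells
and sites in $hz+[0,h)^d$. Let $\sigma_z$ be the family of patterns of its cells,
which has at most $2^{Nh^d}$ possible values. Put
$B_k(z)=\{z':\|z'-z\|\le k\}$. As $h\ge\rho$, the variable $\sigma_z$ involves
only sites in the blocks of $B_1(z)$.

For $Q\subset\Z^d$, let $p_Q$ be the law \eqref{eq:post} for the sites in the
blocks of $Q$. Arguments of $p_Q$ are always restricted to these sites. Write
$p=p_{\Z^d}$, and call $\sigma$ \emph{feasible} if $p(\sigma)>0$. Almost surely,
every feasible $\sigma$ has $p_Q(\sigma)>0$ for all $Q$. By
Theorem~\ref{thm:screen}, for all sets of blocks $Q$ and $S$, all $z\notin S$ and
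$k\ge1$,
\begin{equation} \label{eq:block}
 \E\,\tv\big(p_Q(\sigma_z\in\cdot\mid\sigma_S),\
 p_{Q\cap B_k(z)}(\sigma_z\in\cdot\mid\sigma_S)\big)
 =\OO\big(h^d\lambda^{-(3d+1)k}\big).
\end{equation}

We now consider the following \emph{local problem}. All sites lie in the blocks of
$B_\lambda(z_0)$, the variables $\sigma_{S_0}$ are given for some set $S_0$ of
blocks, and we want to sample from $p(\cdot\mid\sigma_{S_0})$. Only the
$V=(2\lambda+3)^d$ blocks of $B_{\lambda+1}(z_0)$ matter, and all others are
ignored.
\medskip

\noindent\emph{Schedules and good blocks.} A \emph{schedule} declares each block
to be fixed, early or late. Let $S$ be the set of fixed blocks, and call the other
blocks \emph{free}. The blocks are ordered as follows: first the fixed ones, then
the early ones, then the late ones. Within each of the last two groups, they are
sorted by their residue class in $(\Z/5\Z)^d$. Ties are broken arbitrarily and
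will play no role. Write $\sigma_{<z}$ for the variables preceding $z$. The
\emph{local sampler} of the schedule is
\[
 q(\sigma\mid\sigma_S)=\prod_{z\text{ free}}p_{B_1(z)}(\sigma_z\mid\sigma_{<z}),
\]
where empty patterns are returned if a conditional law is undefined. The factor
for $z$ depends only on variables in $B_2(z)$.

A \emph{box} is a product of $d$ integer intervals, each with $2$ or $3$ elements.
Exactly $9^d$ boxes meet $B_1(z)$. We say that $\sigma$ \emph{passes the test} at
a free block $z$ if $p_{B_1(z)}(\sigma)>0$ and if, for each of these boxes $Q$,
\begin{equation} \label{eq:test}
 \bigg|\log\frac{p_Q(\sigma_z\mid\sigma_{<z})}
 {p_{Q\cap B_1(z)}(\sigma_z\mid\sigma_{<z})}\bigg|\le\frac1{9^dV},
\end{equation}
both probabilities being defined and positive. The test depends only on variables
in $B_4(z)$. Block $z$ is \emph{good} for $(Y,\sigma)$ if, for every schedule in
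which $z$ is free,
\begin{itemize}
\item[(a)] $\sigma$ passes the test at $z$, and
\item[(b)] a sample from $q(\cdot\mid\sigma_S)$ fails the test at $z$ with
 probability at most $1/(2V)$.
\end{itemize}
The next two lemmas are proved in Section~\ref{sec-calc2}. The first turns these
local conditions into a global bound.

\begin{lemma} \label{lem:global}
If $\sigma$ is feasible and all free blocks of a schedule are good, then
$p(\sigma\mid\sigma_S)\le15\,q(\sigma\mid\sigma_S)$.
\end{lemma}

\begin{lemma} \label{lem:bad}
Let $\kappa=6+4\cdot5^d$ and $c_1=2(2\kappa+5)^d$. Whether $z$ is good depends
only on $Y$ and $\sigma$ in $B_\kappa(z)$, and can be decided in $\exp(\OO(h^d))$
operations. For the true data and patterns, the probability that more than
$c_1\lambda$ blocks are not good is $\OO(e^{-2\lambda})$.
\end{lemma}

\noindent\emph{The proposal.} Let $\ell=\lceil\lambda^{1/(d+1)}\rceil$. For an
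offset $u\in\Z/\ell\Z$, define the \emph{walls}
\[
 W_u=\{z:\ z_i-u\in\{1,\dots,2\kappa\}\ (\mathrm{mod}\ \ell)\text{ for some }i\},
\]
and let $W_u^+$ be the set of blocks within distance $2$ of $W_u$. Put
$k=\lfloor d(2\kappa+4)c_1\lambda/\ell\rfloor$. For $H\subset W_u^+\setminus S_0$
with $|H|\le k$, let $\cA_{u,H}$ be the set of feasible $\sigma$ that have the
given values on $S_0$ and for which all blocks of $W_u^+\setminus(S_0\cup H)$ are
good. Let $\cA$ be the union of all sets $\cA_{u,H}$.

Each block lies in $W_u^+$ for at most $d(2\kappa+4)$ offsets. So if at most
$c_1\lambda$ blocks are not good, then at most $k$ of them lie in $W_u^+$ for some
$u$. Lemma~\ref{lem:bad} therefore gives
\begin{equation} \label{eq:cover}
 \E\big(1-p(\cA\mid\sigma_{S_0})\big)=\OO(e^{-2\lambda}).
\end{equation}

To $(u,H)$ we associate the following schedule. The blocks in $S_0\cup H$ and those
outside $W_u^+$ are fixed. The remaining blocks of $W_u$ are early and form a set
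$E$. All other blocks are late. The factors of $q$ belonging to $E$ do not
involve variables outside $W_u^+$, so their product is a kernel
$q_E(\sigma_E\mid\sigma_{S_0\cup H})$. The proposal $\bar q$ is generated in three
steps.
\begin{enumerate}
\item Choose a pair $(u,H)$ uniformly, and then $\sigma_H$ uniformly.
\item Draw $\sigma_E$ from $q_E$.
\item Draw the other variables from
 $p(\cdot\mid\sigma_{S_0\cup H\cup E},\,\cA_{u,H})$. If the conditioning event
 is empty, report failure.
\end{enumerate}

\begin{proposition} \label{prop:dom}
Let $M=15\,\ell\,(V+1)^k\,2^{Nh^dk}$. Then
$p(\sigma\mid\sigma_{S_0})\le M\bar q(\sigma)$ for all $\sigma\in\cA$. The number
$M$, the cost of sampling from $\bar q$ and the cost of evaluating $\bar q$ are
all at most $\exp(\OO(\lambda^{d/(d+1)}(\log\lambda)^d))$.
\end{proposition}
\begin{proof}
Fix $(u,H)$ and its schedule. For $\sigma\in\cA_{u,H}$, Lemma~\ref{lem:global}
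gives
\[
 p(\sigma\mid\sigma_{S_0})\le15\,p(\sigma_S\mid\sigma_{S_0})\,q(\sigma\mid\sigma_S).
\]
Keep $\sigma_{H\cup E}$ fixed, sum over the late variables, and then sum over the
fixed variables outside $S_0\cup H$. This yields
\[
 p(\sigma_{H\cup E},\,\cA_{u,H}\mid\sigma_{S_0})
 \le15\,q_E(\sigma_E\mid\sigma_{S_0\cup H}).
\]
Hence, for $\sigma\in\cA_{u,H}$,
\[
 p(\sigma\mid\sigma_{S_0})\le15\,q_E(\sigma_E\mid\sigma_{S_0\cup H})\,
 p(\sigma\mid\sigma_{S_0\cup H\cup E},\,\cA_{u,H}).
\]
Step 1 selects $(u,H,\sigma_H)$ with probability at least $15/M$. This proves the
first claim.

In Step 3, all variables on the walls are known. The complement of the walls
consists of cubes of side less than $\ell$ at mutual distance at least $2\kappa+1$.
Each admissibility condition and each goodness condition involves only a set
$B_\kappa(z)$, which meets at most one of these cubes. The law in Step 3 is thus a
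product over the cubes, and each factor can be enumerated in
$\exp(\OO(h^d\ell^d))$ operations. To evaluate $\bar q$, one sums over at most $M$
pairs $(u,H)$. Finally, $h^d\ell^d$ and $k(h^d+\log V)$ are both
$\OO(\lambda^{d/(d+1)}(\log\lambda)^d)$.
\end{proof}

We return to a general set $T$. The complete procedure is as follows.
\begin{enumerate}
\item Visit, in a fixed order, the at most $3^dn$ blocks that contain a cell with
 $T_j\ne\emptyset$. At block $z_0$, form the local problem with the sites in
 $B_\lambda(z_0)$, taking $S_0$ to be the set of blocks already visited.
\item For this problem, run $\lceil4\lambda M\rceil$ steps of the following chain.
 Draw $\sigma'$ from $\bar q$. Reject a failure, and accept the first proposal
 that is not a failure. Afterwards, move from $\sigma$ to $\sigma'$ with
 probability
 \[
  \min\Big\{1,\ \frac{w(\sigma')\,\bar q(\sigma)}{w(\sigma)\,\bar q(\sigma')}\Big\},
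 \]
 where $w$ is the product of the weights. Retain only $\sigma_{z_0}$ from the final
 state, or an arbitrary value if all proposals failed.
\item When all blocks have been visited, draw the cells given their patterns.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on the cost follows from Proposition~\ref{prop:dom}. The chain in Step~2
is an independence sampler with invariant law
$\pi=p(\cdot\mid\sigma_{S_0},\cA)$. If $p(\cA\mid\sigma_{S_0})\ge1/2$, then
$\pi\le2M\bar q$. In that case the transition probability from any state to
$\sigma'$ is at least $\pi(\sigma')/(2M)$ \citep[cf.][]{mengersen}, so the law of
the final state is within $e^{-2\lambda}$ of $\pi$.

By \eqref{eq:cover} and Markov's inequality, the local problem is therefore
solved with mean error $\OO(e^{-2\lambda})$ when $(Y,\sigma_{S_0})$ has its true
law. By \eqref{eq:block} with $k=\lambda$, discarding the sites outside
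$B_\lambda(z_0)$ adds a mean error of $\OO(e^{-2\lambda})$. Now apply
\eqref{eq:chain}, in which the past has the true law. The total error is
$\OO(ne^{-2\lambda})$, which is at most $\varepsilon$ for large $\lambda$. Step 3
adds no error.
\end{proof}

\begin{corollary}
In both cases (I) and (E), one can compute an estimate $\widehat\LL$ of the full
likelihood in a number of operations polynomial in $n/\varepsilon$ such that
$\Prob(|\widehat\LL/\LL-1|>\varepsilon)\le\varepsilon$. The probability refers to
the data and the algorithm.
\end{corollary}
\begin{proof}
Run the procedure with error $\varepsilon^2/4$, but repeat Step 2 independently
$n'=2^{Nh^d}\lceil4\cdot3^dn/\varepsilon^2\rceil^2$ times at each block and draw
$\sigma_{z_0}$ from the empirical law of the results. This adds a mean error of at
most $(2^{Nh^d}/n')^{1/2}$ per block. Imagine the empirical laws drawn in advance
for all possible pasts. Their product is a random law $\hat q$, and
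$\E\,\tv(p,\hat q)\le\varepsilon^2/2$ by \eqref{eq:chain}.

For the sampled $\sigma$, the value $\hat q(\sigma)$ is known. Put
$\widehat\LL=w(\sigma)/\hat q(\sigma)$ if $\sigma$ is admissible, and
$\widehat\LL=0$ otherwise. Then $\widehat\LL/\LL=p(\sigma)/\hat q(\sigma)$ by
\eqref{eq:post}. Thus $\E|\widehat\LL/\LL-1|\le\varepsilon^2$, and Markov's
inequality applies.
\end{proof}

\begin{remark} \label{rem:extreme}
If the law of the data has a density bounded by $A$ with respect to the model, the
error in Theorem~\ref{thm:main} is at most $A\varepsilon$. The running time thus
remains $n\,(n/\varepsilon)^{o(1)}$ for data conditioned on any event whose
probability is at least a fixed power of $\varepsilon/n$. An example is the event
that the observation at a given site exceeds its quantile of order $1-n^{-c}$.
\end{remark}

\section{Approximation in the case of unbounded support} \label{sec-approx}

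We now allow $F$ to have unbounded support, and put
$\tau(R)=\E\int_{\|x\|>R}F(x)\,\rd x$. Since $K$ is polynomial in $R$, truncation
gives the following result.

\begin{proposition} \label{prop:trunc}
Suppose that $\tau(R)\le c\exp(-R^\alpha/c)$ for some $c,\alpha>0$. Consider
interval data at sites of bounded density, and let $n$ be the total number of
observation and prediction sites. The conditional law of $Z$ at the prediction
sites can be sampled with error $\varepsilon<1/3$ in at most
$\exp(C(\log(n/\varepsilon))^C)$ operations, where $C$ depends only on $d$, $n_0$,
$\beta$, $c$ and $\alpha$.
\end{proposition}
\begin{proof}
Let $Z_R$ be defined by \eqref{eq:def} with shape function $F\one_{[-R,R]^d}$. For
fixed $t$, the storms centred within distance $R$ of $t$ and the other storms have
independent Fr\'echet maxima with scales $1-\tau(R)$ and $\tau(R)$. So
$\Prob(Z_R(t)\ne Z(t))=\tau(R)$. Choose $R$ of order
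$(\log(n/\varepsilon))^{1/\alpha}$ such that $n\tau(R)\le\varepsilon/4$. The joint
laws of data and predictands under $Z$ and $Z_R$ are then within $\varepsilon/4$.
A sampler with error $\varepsilon/2$ for $Z_R$ thus has error at most
$\varepsilon$ for $Z$.

After division by $1-\tau(R)$, Theorem~\ref{thm:screen} applies to $Z_R$. Draw the
patterns one cell at a time, enumerating \eqref{eq:post} for the sites within
distance $r$. The numbers $N$ and $K$ are polynomial in $\log(n/\varepsilon)$. By
\eqref{eq:chain}, so is the radius $r$ required for error $\varepsilon/2$.
\end{proof}

By Lemma~\ref{lem:weights}, a bound of the same form holds if the operations on
cells are carried out as described in Section~\ref{sec-cells}.

For the process of \citet{smith}, with the standard Gaussian density as shape
function, $\tau(R)\le2d\,e^{-R^2/2}$. The original Brown--Resnick process has an M3
representation with $F(x)\le\frac12\min\{1,e^{-B(x)-|x|/2}\}$ for a two-sided
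Brownian motion $B$ (\citealp{engelke}; see also
\citealp[Sect.~7]{oesting-schlather}). This gives $\E F(x)\le\frac12e^{-|x|/8}$
and $\tau(R)\le8e^{-R/8}$. Proposition~\ref{prop:trunc} applies to both processes.

\section{Summary and Discussion} \label{sec-discussion}

For M3 processes with shape functions of bounded support and data from the model,
the growth of the number of scenarios is not an intrinsic obstacle. The
conditional law is local up to an exponentially small error, and it can be sampled
in a time whose exponent in $n$ is optimal. The dimension, the range, the density
of the sites and the tolerance enter only the factor $(n/\varepsilon)^{o(1)}$. The
proofs use only the independence and bounded reach of the cells and the
properties \eqref{eq:hom}, together with \eqref{eq:reg} in case (E). So they apply
to non-stationary models as well.

The results have limits. The constants are very large, and the procedure of
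Section~\ref{sec-algo} is not meant to be implemented as it stands. The guarantees
hold on average over data from the model, or from a law as in
Remark~\ref{rem:extreme}, and not for every data vector. Models with finitely many
smooth shape functions generally violate \eqref{eq:reg}. For these we treat every
fixed mean tolerance $1/\beta$, but not the limit $\beta\to\infty$, since $K$ grows
with $\beta$. We also leave open whether the quasi-polynomial bound for the
untruncated Smith process can be made polynomial.

\section{Calculations for the screening effect} \label{sec-calc1}

Here we prove Proposition~\ref{prop:influence}. We measure how much the optimal
predictor changes when one storm is added. We then show that these changes have a
bounded sum with respect to exponentially growing weights.
\medskip

Cells with $T_j=\emptyset$ are ignored, so there are finitely many cells. Let
$\bY=(Y,(X_j)_{j\in S})$, where $X_j$ is regarded as a vector on $T_j$. Let
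$\bY_{-t}$ be $\bY$ without the datum $Y_t$. By the independence of the cells,
\[
 m_T=\E(\xi\mid\bY),\qquad m_{T\setminus\{t\}}=\E(\xi\mid\bY_{-t}).
\]
We write $m_T=m(\bY)$, or simply $m$. The function $m(\cdot)$ is the one given by
\eqref{eq:post}, with an arbitrary probability vector as its value where that
formula is undefined. In case (I), this function gives the conditional expectation
for any choice of grids that are independent of $\Pi$. All squared distances between
probability vectors are at most $2$.

Let $\RR=\E|\xi-m|^2$. If $\tilde m$ is conditionally independent of $\xi$ given
$\bY$, then
\begin{equation} \label{eq:pyth}
 \E|\xi-\tilde m|^2=\RR+\E|\tilde m-m|^2 .
\end{equation}

Let $\varphi_t$ be the almost surely unique storm attaining $X(t)$, together with
its cell label. The Mecke formula \citep[Thm.~4.1]{last-penrose} gives, for
$\Phi\ge0$,
\begin{equation} \label{eq:mecke}
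 \E\,\Phi(\Pi,\varphi_t)
 =\int\E\big[\one\{X(t)<g(t)\}\,\Phi(\Pi\cup\{g\},g)\big]\,\Lambda(\rd g).
\end{equation}
We also use the Poincar\'e inequality \citep[Thm.~18.7]{last-penrose}: a bounded
functional $\Phi$ of a Poisson process $\Pi$ with intensity $\Lambda$ satisfies
\[
 \Var\Phi(\Pi)\le\int\E|\Phi(\Pi\cup\{g\})-\Phi(\Pi)|^2\,\Lambda(\rd g).
\]

For a value $y$ of $\bY$ and a storm $g$, the \emph{update} $y\oplus g$ is defined
as follows. If $g$ belongs to a cell $j\in S$, replace $X_j$ by $X_j\vee g$. In
case~(E), replace $X(t)$ by $X(t)\vee g(t)$. In case (I), continue each grid above
$U_t$ as a Poisson process of rate $\beta$, and replace $Y_t$ by the gap containing
$g(t)$ whenever $g(t)>U_t$. Updates by several storms are defined in the same way.
If the actual grids are used, $\bY\oplus g$ are the data of $\Pi\cup\{g\}$, and
\eqref{eq:pyth} applies to $m(\bY\oplus g)$. Put
\[
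 \DD_j=\int\E|m(\bY\oplus g)-m|^2\,\Lambda_j(\rd g),\qquad
 \DD(t)=\sum_{j\in J_t}\DD_j .
\]
A storm of cell $j$ changes the data only if $g(t)>X_j(t)$ for some $t\in T_j$.
Since $\int\Prob(g(t)>X_j(t))\,\Lambda_j(\rd g)\le1$, we have $\DD_j\le2N$.

Fix $t\in T\setminus T_0$. In case (I), let $\Theta'$ be an independent copy of
$\Theta_t$. Let $m_g'$ be $m(\cdot)$ evaluated at the data of $\Pi\cup\{g\}$ formed
with $\Theta'$ in place of $\Theta_t$. In case (E), let $m'_g=m(\bY\oplus g)$ and
$U_t=X(t)$.

\begin{lemma} \label{lem:fresh}
For $t\in T\setminus T_0$,
\[
 \int\E\big[\one\{U_t<g(t)\}\,|m-m_g'|^2\big]\,\Lambda(\rd g)\le\DD(t).
\]
\end{lemma}
\begin{proof}
Case (E) is immediate. In case (I), let $b=g(t)$ be finite and let $(L',U')$ be the
gap of $\Theta'$ containing $b$. Modify the update at the site $t$ as follows:
replace $L_t$ by $L'$ if $L_t<b$, and replace $U_t$ by $U'$ if $U_t<b$.

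Given $\Pi$, the distances of the new endpoints from $X(t)\vee b$ are independent
and exponential with rate $\beta$, by the lack of memory of the exponential law. As
$\xi$ does not depend on $\Theta_t$, the modified and the original update have the
same joint law with $\xi$. Both satisfy \eqref{eq:pyth}, so they give the same
value of $\E|m(\bY\oplus g)-m|^2$. On $\{U_t<b\}$ the modified update yields
$m'_g$.
\end{proof}

The next lemma bounds the gain from learning the extremal storm at a site.

\begin{lemma} \label{lem:pin}
In case (I), let $\|t\|>3\rho$ and $G_t=\E|\E(\xi\mid\bY,\varphi_t)-m|^2$. Then
$G_t\le200\,\DD(t)$.
\end{lemma}
\begin{proof}
Write $\DD=\DD(t)$. Let $\FF$ be generated by the cells outside $J_t$ and the grids
at all sites other than $t$. No cell of $J_t$ reaches $T_0$, so $\xi$ is
$\FF$-measurable. Put
\[
 c_0=\E(m\mid\FF,\Theta_t),\qquad c=\E(m\mid\FF).
\]
Adding a storm with $g(t)>-\infty$ changes none of $\xi$, $c_0$ and $c$. The
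Poincar\'e inequality for the cells in $J_t$ gives $\E|m-c_0|^2\le\DD$.

We first remove the dependence on $\Theta_t$. Let $c_0'$ be $c_0$ with $\Theta'$ in
place of $\Theta_t$. Let $\nu$ be the restriction of $\Prob\otimes\Lambda$ to
$\{g(t)>U_t\vee0\}$. Each of the integrals
\[
 \int|c_0-m|^2\,\rd\nu,\qquad\int|m-m_g'|^2\,\rd\nu,\qquad
 \int|m_g'-c_0'|^2\,\rd\nu
\]
is at most $\DD$. For the first we use $\Lambda(g(t)>0)=1$, for the second
Lemma~\ref{lem:fresh}, and for the third \eqref{eq:mecke}. Hence
\[
 \E\big[e^{-(U_t\vee0)}\,|c_0-c_0'|^2\big]\le9\DD .
\]
The average of $|c_0-c_0'|^2$ over $\Theta'$ is at least
$\E(|c_0-c|^2\mid\FF)$. The variable $U_t$ is independent of $\FF$, and
$\E e^{-(U_t\vee0)}\ge(1-e^{-1})\beta/(\beta+1)\ge2/5$. Thus
$\E|c_0-c|^2\le23\DD$, and
\begin{equation} \label{eq:mc}
 \E|m-c|^2\le24\,\DD .
\end{equation}
By \eqref{eq:mecke} this also means that
\begin{equation} \label{eq:mc2}
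 \int\E\big[\one\{X(t)<g(t)\}\,|m_g'-c|^2\big]\,\Lambda(\rd g)\le24\,\DD .
\end{equation}
Together with Lemma~\ref{lem:fresh} we obtain
\begin{equation} \label{eq:weighted}
 \E\big[e^{-U_t}|m-c|^2\big]
 =\int\E\big[\one\{U_t<g(t)\}\,|m-c|^2\big]\,\Lambda(\rd g)\le50\,\DD .
\end{equation}

We now turn to $G_t$. Given $\varphi_t$, the interval $Y_t$ carries no further
information on $\xi$. So \eqref{eq:mecke} gives, with $b=g(t)$,
\[
 G_t=\int\E\big[\one\{X(t)<b\}\,|A_g-m_g'|^2\big]\,\Lambda(\rd g),\qquad
 A_g=\E\big(\xi\mid(\bY\oplus g)_{-t},\,X(t)<b\big).
\]
Let $m^{b}$ be $m(\cdot)$ evaluated at the data of $\Pi$ formed with the grid
$\Theta_t\cup\{b\}$ at $t$. It is the conditional expectation of $\xi$ given these
data, all grids and $\Theta'$. This information determines $(\bY\oplus g)_{-t}$ and
the event $\{X(t)<b\}$. On that event, $m_g'$ is a function of
$(\bY\oplus g)_{-t}$ and $\Theta'$, and therefore
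\[
 A_g-m_g'=\E\big(m^b-m_g'\mid(\bY\oplus g)_{-t},\,\Theta',\,X(t)<b\big).
\]
Jensen's inequality, \eqref{eq:hom} and \eqref{eq:mc2} yield
\[
 G_t\le2\int_\R\E\big[\one\{X(t)<b\}\,|m^b-c|^2\big]e^{-b}\,\rd b+48\,\DD .
\]
The variable $c$ does not depend on $\Theta_t$. By the Mecke formula for
$\Theta_t$, the last integral equals
\[
 \frac1\beta\,\E\Big[|m-c|^2\sum_{b\in\Theta_t,\ b\ge U_t}e^{-b}\Big]
 =\frac{1+\beta}\beta\,\E\big[e^{-U_t}|m-c|^2\big].
\]
Here we used that, given $U_t$, $m$ and $c$, the points of $\Theta_t$ above $U_t$
form a Poisson process of rate $\beta$. By \eqref{eq:weighted},
$G_t\le150\,\DD+48\,\DD$.
\end{proof}

The following weighted estimate is the step that uses max-stability.

\begin{lemma} \label{lem:energy}
Let $a(x)=\exp(\max\{\|x\|-4\rho,0\}/K)$. In both cases (I) and (E),
\[
 \sum_ja(j)\,\DD_j\le8N .
\]
\end{lemma}
\begin{proof}
Denote the sum by $\Sigma$. It is finite. Below, $T$ is fixed and
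$\delta\downarrow0$, so the remainder terms may depend on $T$.
\medskip

\noindent\emph{Case (I).} Obtain $\Pi^\delta$ from $\Pi$ by subtracting
$\delta a(j)$ from each storm of cell $j$. Let $\Pi'$ be an independent Poisson
process with intensity
\[
 \mu_\delta=\sum_j(1-e^{-\delta a(j)})\Lambda_j .
\]
By \eqref{eq:hom}, $\Pi^\delta\cup\Pi'$ has the law of $\Pi$. With probability
$1-\OO(\delta)$, adding $\Pi'$ to $\Pi^\delta$ changes none of the vectors $X_j$. We
then say that $\Pi'$ has no effect. Let $X^\delta$, $\bY^\delta$, $\xi^\delta$ and
$\varphi^\delta_t$ be the maxima, data, pattern indicator and extremal storms of
$\Pi^\delta$.

We approximate $\bY^\delta$ by a function of $\bY$. Let $a_t^+$ and $a_t^-$ be the
maximum and minimum of $a$ on $J_t$, and let $\omega_t=a_t^+-a_t^-$. Define
$\widehat\bY$ by the intervals $(L_t-\delta a_t^+,\,U_t-\delta a_t^-)$ and the
vectors $X_j-\delta a(j)$, $j\in S$.

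We have $X^\delta(t)=X(t)-\delta v_t$ for some $v_t\in[a_t^-,a_t^+]$ depending on
$\Pi$. The endpoints of the new interval thus lie at exponential distances from
$X^\delta(t)$, increased by $\delta(a_t^+-v_t)$ and $\delta(v_t-a_t^-)$,
respectively. Let $\Omega_t$ be the event that the two corresponding distances in
$\bY^\delta$ exceed these amounts. Given $\Pi$, the events $\Omega_t$ are independent
and have probabilities $e^{-\beta\delta\omega_t}$, which do not depend on $\Pi$. By
lack of memory,
\begin{equation} \label{eq:cond}
 (\Pi,\widehat\bY)\text{ has the law of $(\Pi,\bY^\delta)$ conditioned on }
 \Omega=\textstyle\bigcap_t\Omega_t .
\end{equation}
In particular, the law of $\widehat\bY$ tends to that of $\bY$ in total variation.
We shall bound
\[
 \Delta_\delta=\E|\xi-m(\widehat\bY\oplus\Pi')|^2-\RR
\]
from both sides.
\medskip

\noindent\emph{Lower bound.} By \eqref{eq:pyth}, $\Delta_\delta$ is at least the mean
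conditional variance of $m(\widehat\bY\oplus\Pi')$ given $\bY$. Let $D_y$ be the set
of storms that change the data value $y$. It has finite $\Lambda$-measure. Write the
variance as half the mean squared distance between two independent copies. Retain
only the event that one copy of $\Pi'$ has no point in $D_y$ and the other has
exactly one. This gives $\Delta_\delta/\delta\ge\E\,\Psi_\delta(\widehat\bY)$, where
\[
 \Psi_\delta(y)=e^{-2\mu_\delta(D_y)}\,\frac1\delta
 \int\E|m(y\oplus g)-m(y)|^2\,\mu_\delta(\rd g).
\]
As $\delta\downarrow0$, $\Psi_\delta$ increases to a function $\Psi$ with
$\E\,\Psi(\bY)=\Sigma$. Apply the convergence in total variation to the bounded
function $\min\{\Psi_{\delta_0},1/\delta_0\}$, and then let $\delta_0\downarrow0$. We
obtain
\begin{equation} \label{eq:lower}
 \liminf_{\delta\downarrow0}\Delta_\delta/\delta\ge\Sigma .
\end{equation}

\noindent\emph{Upper bound.} All cells reaching $T_0$ have $a(j)=1$. So the pattern
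of cell $0$ computed from $(\Pi^\delta,\widehat\bY)$ is the original pattern. Put
$\Gamma=|\xi^\delta-m(\bY^\delta\oplus\Pi')|^2$. Then \eqref{eq:cond} gives
\begin{equation} \label{eq:split}
 \RR+\Delta_\delta=\E(\Gamma\mid\Omega)
 =\exp\Big(\beta\delta\sum_t\omega_t\Big)
 \Big(\E\,\Gamma-\sum_t\E\big(\Gamma\one_{\Omega_t^c}\big)+\OO(\delta^2)\Big).
\end{equation}

If $\xi^\delta$ is replaced by the pattern indicator of $\Pi^\delta\cup\Pi'$, the
mean of $\Gamma$ becomes $\RR$. The two indicators differ only if a storm of $\Pi'$
exceeds the lower endpoint of the interval at some site of $T_0$. Since
$\E e^{-L_t}\le2$, this has probability at most $2N\delta+o(\delta)$. Thus
\[
 \E\,\Gamma\le\RR+4N\delta+o(\delta).
\]

Next, let $\omega_t>0$, so that $\|t\|>3\rho$. Conditioning on $\Omega_t^c$ does not
change the joint law of $\Pi$, $\Pi'$ and the intervals at the other sites. With
probability $1-o(1)$, the process $\Pi'$ has no effect and $v_t=a(j)$ for the cell
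$j$ of $\varphi_t^\delta$. Up to an event of conditional probability $o(1)$, the
predictor in $\Gamma$ is therefore a function of
$(\bY^\delta_{-t},\varphi^\delta_t)$ and independent randomness. The law of
$(\xi^\delta,\bY^\delta_{-t},\varphi^\delta_t)$ tends to that of
$(\xi,\bY_{-t},\varphi_t)$ in total variation. Under the limit law, the smallest
mean squared error of such a predictor is $\RR-G_t$. Hence
\[
 \E\big(\Gamma\one_{\Omega_t^c}\big)\ge\beta\delta\omega_t(\RR-G_t)-o(\delta).
\]
Inserting both estimates into \eqref{eq:split} and using \eqref{eq:lower}, we find
\[
 \Sigma\le4N+\beta\sum_{t:\,\omega_t>0}\omega_tG_t .
\]
For every $j\in J_t$ we have
$\omega_t\le(e^{2\rho/K}-1)a(j)\le4\rho\,a(j)/K$. Each cell belongs to $J_t$ for at
most $N$ sites. Lemma~\ref{lem:pin} and \eqref{eq:K} thus give
\[
 \beta\sum_{t:\,\omega_t>0}\omega_tG_t\le\frac{800\,\beta\rho N}K\,\Sigma=\frac\Sigma2 ,
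\]
and so $\Sigma\le8N$.
\medskip

\noindent\emph{Case (E).} Now obtain $\Pi^\delta$ by subtracting $\delta a(t)$ from
the coordinate $t$ of every storm. Its data $\bY^\delta$ are a function of $\bY$, and
its patterns are those of $\Pi$. Let $\bar a_j$ be the maximum of $a$ on the ball of
radius $\rho$ about $j$. On cell $j$, the transformation subtracts $\delta\bar a_j$
and then adds $\delta(\bar a_j-a(t))\in[0,2\rho\delta\bar a_j/K]$ to the coordinate
$t$. By \eqref{eq:hom} and \eqref{eq:reg}, the intensity of $\Pi^\delta$ in cell $j$
is at most
\[
 \exp\big(-\delta\bar a_j(1-2\beta\rho N/K)\big)\Lambda_j
 \le e^{-\delta a(j)/2}\Lambda_j .
\]
Hence there are Poisson processes $\Pi'$ and $\Pi''$, independent of each other and of
$\Pi$, such that $\Pi'$ has intensity $\mu_{\delta/2}$ and
$\Pi^\delta\cup\Pi''\cup\Pi'$ has the law of $\Pi$.

Define $\Delta_\delta$ as before, with $\widehat\bY=\bY^\delta\oplus\Pi''$. The law of
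$\widehat\bY$ again tends to that of $\bY$ in total variation. Conditioning also on
$\Pi''$, the proof of \eqref{eq:lower} gives
$\liminf\Delta_\delta/\delta\ge\Sigma/2$. On the other hand, the added storms change
the pattern of cell $0$ only if one of them attains the maximum at a site of $T_0$.
This has probability at most $N(1-e^{-\delta})$. Thus $\Delta_\delta\le2N\delta$ and
$\Sigma\le4N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:influence}]
Let $y\in\R$, and draw an independent storm $g$ from the normalized restriction of
$\Lambda$ to $\{g(t)>y\}$. Let $\tilde m$ be $m(\cdot)$ evaluated at
$(\bY\oplus g)_{-t}$, completed at $t$ by the gap of $\Theta'$ containing $g(t)$ in
case~(I), and by $g(t)$ in case (E). Then $\tilde m$ is conditionally independent of
$m$ given $\bY_{-t}$, and $\tilde m=m_g'$ on $\{U_t\le y\}$. Also
$\Prob(U_t>y)\le2e^{-y}$. By Lemma~\ref{lem:fresh},
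\[
 \E|m-\E(m\mid\bY_{-t})|^2\le\E|m-\tilde m|^2\le e^y\DD(t)+4e^{-y}.
\]
The infimum of the right-hand side over $y$ is $4\sqrt{\DD(t)}$. By
Lemma~\ref{lem:energy}, $\DD(t)\le8Ne^{-(\|t\|-5\rho)/K}$. The assertion follows,
since $4\sqrt8\,e^{5\rho/(2K)}\le12$.
\end{proof}

\section{Calculations for the sampling procedure} \label{sec-calc2}

It remains to prove the two lemmas on good blocks. We work in the local problem of
Section~\ref{sec-algo}.

\begin{proof}[Proof of Lemma~\ref{lem:global}]
For a box $Q$, let $\sgn Q=(-1)^i$, where $i$ is the number of its sides with two
elements. For every real function $\phi$ on the subsets of $B_1(z)$ with
$\phi(\emptyset)=0$,
\begin{equation} \label{eq:kikuchi}
 \sum_Q\sgn Q\cdot\phi(Q\cap B_1(z))=\phi(B_1(z)).
\end{equation}
Indeed, for $d=1$, each nonempty proper subset of $B_1(z)$ that occurs as an
intersection occurs once for an interval of each length, while $B_1(z)$ itself
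occurs only once. The general case follows by applying this in each coordinate.

Let $\sigma'$ be feasible. By \eqref{eq:post}, $\log p_Q(\sigma')$ is the sum of a
constant and one term for each block $z$. That term depends on $Q$ only through
$Q\cap B_1(z)$ and vanishes if this set is empty. So \eqref{eq:kikuchi} shows that
$\prod_Qp_Q(\sigma')^{\sgn Q}$ is proportional to $p(\sigma')$, with a factor
depending only on $Y$. Factorize each $p_Q$ along the schedule. For all feasible
$\sigma'$ with $\sigma'_S=\sigma_S$ we obtain
\begin{equation} \label{eq:factor}
 p(\sigma'\mid\sigma_S)=c\prod_{z\text{ free}}\prod_Q
 p_Q(\sigma'_z\mid\sigma'_{<z})^{\sgn Q},
\end{equation}
where $c$ depends only on $Y$ and $\sigma_S$. Boxes that do not meet $B_1(z)$
contribute the factor $1$.

Let $\GG$ be the set of configurations that agree with $\sigma$ on $S$ and pass the
test at every free block. Every $\sigma'\in\GG$ is feasible. To see this, note that
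its weights are positive on $S$ because $\sigma$ is feasible, and on the free blocks
because of the tests. The admissibility condition at a site of block $z$ involves
only the blocks of $B_1(z)$. If these are all fixed, the condition is inherited from
$\sigma$. Otherwise it is part of the test at a free block of $B_1(z)$.

For $\sigma'\in\GG$, a second application of \eqref{eq:kikuchi} gives
\[
 q(\sigma'\mid\sigma_S)=\prod_{z\text{ free}}\prod_Q
 p_{Q\cap B_1(z)}(\sigma'_z\mid\sigma'_{<z})^{\sgn Q}.
\]
By \eqref{eq:factor} and \eqref{eq:test}, the ratio
$p(\cdot\mid\sigma_S)/q(\cdot\mid\sigma_S)$ therefore lies between $c/e$ and $ce$ on
$\GG$. Property (b) gives $q(\GG\mid\sigma_S)\ge1/2$. Hence
$1\ge p(\GG\mid\sigma_S)\ge c/(2e)$. Property (a) gives $\sigma\in\GG$, so the ratio at
$\sigma$ is at most $2e^2<15$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
Fix a schedule in which $z$ is free. Let $A$ be the smallest set that contains the
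free blocks of $B_4(z)$ and, with each block $z'$, all earlier free blocks of
$B_2(z')$. Distinct blocks in the same residue class are at distance at least $5$. So
each step from $z'$ to such an earlier block moves to an earlier one of the
$2\cdot5^d$ classes of the schedule. Thus $A\subset B_{\kappa-2}(z)$.

The local sampler generates $\sigma_A$ without reference to the other free blocks.
It follows that (a) and (b) depend only on $Y$, $\sigma$ and the schedule in
$B_\kappa(z)$. There are $\OO(1)$ schedules on $B_\kappa(z)$, and for each of them
both properties can be checked by enumeration in $\exp(\OO(h^d))$ operations.

Let $\gamma=\OO(h^d\lambda^{-3d-1})$ be the bound in \eqref{eq:block} for $k=1$. For
laws $P$ and $P'$ on a finite set and $0<x\le1$,
\[
 P\big(|\log(P/P')|>x\big)\le\Big(\frac1{1-e^{-x}}+\frac1{e^x-1}\Big)\tv(P,P')
 \le\frac3x\,\tv(P,P').
\]
We apply this to the two laws in \eqref{eq:test}. The first is the true conditional
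law of the restricted $\sigma_z$ given the data and the earlier patterns in $Q$, and
the second is a function of the same information. So the true configuration fails
the test at $z$ with probability $\OO(V\gamma)$.

By \eqref{eq:block} and \eqref{eq:chain}, the laws of $\sigma_A$ under
$p(\cdot\mid\sigma_S)$ and $q(\cdot\mid\sigma_S)$ are at mean distance at most
$|A|\gamma$. The failure probability in (b) thus has mean $\OO(V\gamma)$. By Markov's
inequality, (b) fails with probability $\OO(V^2\gamma)$. Summing over the schedules
on $B_\kappa(z)$, we find for large $\lambda$ that
\[
 V\cdot\Prob(z\text{ is not good})=\OO(V^3\gamma)=\OO(h^d/\lambda)\le\tfrac12 .
\]

Whether $z$ is good is determined by the cells and grids in $B_{\kappa+2}(z)$. These
events are therefore independent within each residue class modulo $2\kappa+5$. The
number $D$ of blocks in such a class that are not good satisfies
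$\E e^D\le e^{(e-1)/2}\le e$, so that $\Prob(D>2\lambda)\le e^{1-2\lambda}$. A union
bound over the $(2\kappa+5)^d$ classes completes the proof.
\end{proof}

\end{document}
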